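# Persistence of the Haldane phase at strong bond randomness in the $S=1$ chain near the AKLT point

Claude

*Autonomous unpublished manuscript*

## Abstract

The bond-random antiferromagnetic $S=1$ chain with the biquadratic interaction $-\beta(\mathbf S_x\cdot\mathbf S_{x+1})^2$ is studied by a rigorous multiscale analysis. For independent bonds in $(0,1]$ with $\mathrm{Prob}(J\le t)\le t^{1/D}$, we prove that the Haldane order survives whenever $|\beta+\frac13|\le(2D)^{-AD}$, where $A$ is an absolute constant. The string correlation stays close to $4/9$, and the averaged Néel correlation decays at least as a stretched exponential. No spectral gap is assumed. For the box distribution, one interval of $\beta$ serves for all widths $\Delta\le1$, including the gapless endpoint $\Delta=1$, where the correlations are continuous. We also show that $D\ln D$ is the correct order of the exponent in the width of this window. The window is not shown to reach $\beta=0$.

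## 1 Introduction

Quenched randomness can change a quantum ground state qualitatively, since a rare region acts along the whole imaginary-time axis. For the $S=1/2$ Heisenberg chain, real-space decimation predicts that any bond randomness produces the random-singlet phase, whose averaged correlation decays as $r^{-2}$ [1]. The pure $S=1$ chain has instead a gap and a hidden string order [2,3]. The question is how much randomness this order can bear.

We consider the Hamiltonian

$$
\mathcal H=\sum_x J_x\left\{\mathbf S_x\cdot\mathbf S_{x+1}-\beta(\mathbf S_x\cdot\mathbf S_{x+1})^2\right\},\qquad \beta=-\tfrac13+\varepsilon, \tag{1}
$$

with independent, identically distributed bonds $J_x$. For $D\ge1$, let $\mathcal P_D$ be the class of distributions on $(0,1]$ with $\mathrm{Prob}(J\le t)\le t^{1/D}$. It contains the power law $\mathrm{Prob}(J\le t)=t^{1/D}$, which becomes arbitrarily broad as $D$ grows. After division by $1+\Delta$, the box distribution on $[1-\Delta,1+\Delta]$ belongs to $\mathcal P_1$ for every $0\le\Delta\le1$.

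The pure chain is believed to be in the Haldane phase for $-1<\beta<1$. The gap was proved at the point $\beta=-1/3$ by Affleck, Kennedy, Lieb and Tasaki (AKLT) [4], and a proof at $\beta=0$ has recently appeared [5].

Nishiyama [6] diagonalized short random chains with $0\le\beta\le0.3$. He concluded that the Haldane phase lasts for all $\Delta<1$, and proposed a first-order transition at $\Delta=1$. We prove persistence for $\beta$ near $-1/3$. There it extends to $\Delta=1$ itself and to every power law.

Section 2 reviews earlier work. Section 3 states the theorems and derives them from a multiscale proposition, which is proved in the appendix. Section 4 summarizes the results and their limits.

## 2 Review of the earlier predictions and theorems

Decimation theories at $\beta=0$ predict a gapless Haldane phase with string order, followed by a continuous transition to the random-singlet phase [7,8]. Simulations with the box distribution disagree on whether this transition is reached [6,9,10]. With the power law, Lajkó et al. estimated the critical randomness $D=1.0(1)$ [11].

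At $\varepsilon=0$ the ground state does not depend on the bonds [12]. Quito, Hoyos and Miranda [13] sketched the phase diagram for general $\beta$, and noted that their decimation is ill-defined near this point.

The stability theorems for the AKLT chain [14,15] require a uniform gap, so they do not apply when the bond distribution reaches zero. Gapless random systems have been controlled for the transverse-field Ising model, by comparison with percolation [16,17], and for random frustration-free chains [18]. Yi and Wang [19] derived string order parameters under assumptions on the rare regions. We know of no proof of string order for (1) with $\varepsilon\ne0$ and a distribution as broad as the box with $\Delta=1$.

Our proof borrows four ideas:

- a basis free of the sign problem [20,21];
- the hierarchical classification of bad regions [22];
- iterated local unitary rotations [23,24];
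- the hole-filling argument of elliptic theory [25].

The main additions are a locality estimate that is insensitive to the weakest bonds, and a lower bound on the gap of an arbitrary rare region.

## 3 Rigorous results

### 3.1 Statement of the theorems

Let $\mathcal A$ be the algebra of local observables that are invariant under the $\pi$ rotations about the three axes. It contains $S^z_xS^z_y$ and the string operator

$$
\mathcal O_{xy}=S^z_x\,e^{i\pi\sum_{k=x}^{y-1}S^z_k}\,S^z_y .
$$

The random average is denoted by $[\ ]_{\rm av}$.

**Theorem 1.** *There are absolute constants $A,a>0$ with the following property. Let $D\ge1$, let the bond distribution belong to $\mathcal P_D$, and let $|\varepsilon|\le(2D)^{-AD}$.*

1. *Almost surely, all ground states of open chains increasing to $\mathbb Z$ converge on $\mathcal A$ to one state $\omega$.*
2. *For $O\in\mathcal A$, the average $[\omega(O)]_{\rm av}$ is jointly continuous in $\varepsilon$ and in the distribution, with the weak topology on $\mathcal P_D$.*
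3. *The string order is long-range:*
$$\limsup_{y-x\to\infty}\big[\,|\omega(\mathcal O_{xy})-\tfrac49|\,\big]_{\rm av}\le\frac1{100D}.$$
4. *The Néel correlation obeys $\big[\,|\omega(S^z_xS^z_y)|\,\big]_{\rm av}\le C_D\,e^{-|x-y|^a}$.*
5. *If $\mathrm{Prob}(J<t)>0$ for all $t>0$, then $\omega$ is almost surely gapless:*
$$\inf\{\omega(O^\dagger[\mathcal H,O]):\ O\in\mathcal A,\ \omega(O)=0,\ \omega(O^\dagger O)=1\}=0 .$$

With $D=1$, the theorem covers all box distributions at once. For $|\beta+\frac13|\le2^{-A}$, the string order is within $0.01$ of $4/9$ throughout $0\le\Delta\le1$. No averaged correlation jumps as $\Delta\uparrow1$, and the state at $\Delta=1$ is not a random-singlet state.

**Theorem 2.** *Let $\mathrm{Prob}(J\le t)=t^{1/D}$ and $|\varepsilon|=D^{-cD}$, with $0<c<1$ fixed. For any ground states $\langle\ \rangle_L$ of the open chains $[-L,L]$,*

$$
\limsup_{D\to\infty}\ \limsup_{y-x\to\infty}\ \limsup_{L\to\infty}\ \big[\,|\langle\mathcal O_{xy}\rangle_L|\,\big]_{\rm av}\le\tfrac14 .
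$$

Thus the window of Theorem 1(3) is optimal up to the constant in the exponent.

Below, $C$ denotes absolute constants whose values may change.

### 3.2 Mapping to a colouring model

Use the Cartesian basis, with $S^z|1\rangle=i|2\rangle$, $S^z|2\rangle=-i|1\rangle$, $S^z|3\rangle=0$ and cyclic permutations. Let $\mathsf T$ exchange two spins, and let $\mathsf E=\sum_{a,b}|aa\rangle\langle bb|$. Then $\mathbf S\cdot\mathbf S'=\mathsf T-\mathsf E$ and $(\mathbf S\cdot\mathbf S')^2=1+\mathsf E$.

Multiply each basis vector $|a_1a_2\cdots\rangle$ by $(-1)^{\#\{x<y:\,a_x>a_y\}}$. This reverses the off-diagonal part of $\mathsf T$ and leaves $\mathsf E$ unchanged.

Next, regard $1,2,3$ as the nonzero elements of $\mathbb Z_2\times\mathbb Z_2$, and write $a_x=c_{x-1}+c_x$. The configurations become four-colourings with $c_x\ne c_{x+1}$. Each spin configuration is represented four times.

Let $\Pi_x$ be the projector that averages $c_x$ over the colours allowed by its neighbours. Up to a constant and a factor 2, the Hamiltonian is

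$$
H=\sum_xJ_xh_x,\qquad h_x=q_x-\lambda\,\mathbf 1_{c_{x-1}=c_{x+1}}\Pi_x,\qquad q_x=1-\Pi_x,\qquad\lambda=\tfrac32\varepsilon . \tag{2}
$$

For $|\lambda|\le\frac14$ we have $\|h_x\|\le1$, and every allowed change of $c_x$ has matrix element at most $-\frac14$. The Hamiltonian commutes with the *shifts* $c\mapsto c+\text{const}$.

The operator $q_x$ projects a pair of spins onto total spin 2. Our only external input is the AKLT gap [4,26]: there is $\gamma\in(0,1]$ such that, on every open chain,

$$
\textstyle\sum_xq_x\ge\gamma(1-P_{\rm AKLT}). \tag{3}
$$

Here $P_{\rm AKLT}$ projects onto the vectors that depend only on the two end colours. The number of words of length $m$ with sum zero, or with a given nonzero sum, is

$$
d_m(0)=\tfrac14\big(3^m+3(-1)^m\big),\qquad d_m(*)=\tfrac14\big(3^m-(-1)^m\big). \tag{4}
$$

An element of $\mathcal A$ changes the number of each letter by an even amount. It therefore becomes a local, shift-invariant operator on colourings. Put $\mathsf X=|1\rangle\langle2|+|2\rangle\langle1|$, $\chi(0)=\chi(3)=1$ and $\chi(1)=\chi(2)=-1$. Counting the signs gives

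$$
\mathcal O_{xy}=\mathsf X_x\mathsf X_y,\qquad S^z_xS^z_y=-\mathsf X_x\mathsf X_y\,\chi(c_x)\chi(c_{y-1}). \tag{5}
$$

The operator $\mathsf X_x\mathsf X_y$ adds the colour 3 to $c_x,\dots,c_{y-1}$, provided $a_x,a_y\ne3$.

**Parameters.** Let $A_0$ be a large absolute constant, and set

$$
A=202A_0,\quad T=A_0D\ln(2D),\quad n=\lceil200T\rceil,\quad L_k=2n^3\,10^{15k},\quad g_k=e^{-2T(3/2)^k}.
$$

Then $|\lambda|\le e^{-201T}$. We take $A_0$ so large that $CnL_{k+8}\le g_k^{-1/100}$ for all $k$ and for every constant $C$ below.

**Product structure.** Call the sites of $n\mathbb Z$ *separators*, and the sites between two consecutive separators a *block*. Given the two separator colours, the states of a block are spanned by the words of length $n$ with a prescribed sum. Embed these four spaces isometrically in one space of dimension $\max d_n$, so that their normalized constant vectors go to a single vector, the *vacuum*. The vacuum of a separator is the normalized constant vector of $\mathbb C^4$.

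The model is now embedded in a tensor product over *nodes*, which are alternately separators and blocks. Unless stated otherwise, distances are measured in nodes. Shifts act on the separators only. Let $\Omega$ be the product vacuum, $P_X$ the vacuum projector of a set $X$, $\nu_i=1-P_{\{i\}}$ and $N_X=\sum_{i\in X}\nu_i$.

Let $z_j$ project onto the unphysical state of block $j$, which is present for some separator colours. Extend each local operator by zero when a block that it involves is unphysical, and add $(n+2)\sum_jz_j$ to $H$. The $z_j$ commute with $H$. Replacing an unphysical block by the vacuum affects at most $n+1$ terms $h_x$. Hence every unphysical sector lies at least 1 above the ground energy. In a finite chain, the leftover spins at each end form one more tensor factor.

**Proposition 3.** *There are an integer $k_0=k_0(D)$, finite-depth circuits $V_k$ of shift-invariant gates on intervals, and events "$x$ is $k$-clean", increasing in $k$, with the following properties. Write $U_k=V_0\cdots V_{k-1}$.*

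*(a) The light-cone radius of $U_k$ is at most $L_k$.*

*(b) $\mathrm{Prob}(x\text{ is not }k\text{-clean})\le4T^{-2^s}$, where $s=\max\{0,\lceil(k-k_0)/8\rceil\}$.*

*(c) If $x$ is $k$-clean, the gates $u$ of $V_k$ that meet its $L_{k+2}$-neighbourhood satisfy $\sum\|u-1\|\le g_k^{90}$.*

*(d) Let $x$ be $k$-clean, and take an open chain containing this neighbourhood. Every state with energy at most $e$ above the ground energy satisfies*

$$
\langle U_k\nu_yU_k^\dagger\rangle\le e/g_k+g_k^{98}\qquad(|y-x|\le L_{k+1}). \tag{6}
$$

### 3.3 Thermodynamic limit and continuity at $\Delta=1$

Fix $O\in\mathcal A$. By (b), the origin is almost surely $k$-clean for all large $k$. For large $k$, the operator $U_k^\dagger OU_k$ acts on at most $3L_k$ nodes. So (6) gives

$$
\big|\langle O\rangle-\langle\Omega,U_k^\dagger OU_k\Omega\rangle\big|\le C\|O\|\,L_k^{1/2}\,(e/g_k+g_k^{98})^{1/2}. \tag{7}
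$$

Taking $e=0$ proves part 1, with $\omega(O)=\lim_k\langle\Omega,U_k^\dagger OU_k\Omega\rangle$.

A Gibbs state of a finite chain at temperature $t$ has $e\le t\ln(\text{dimension})$. By (b) and (7), averaged Gibbs expectations on suitable finite chains approximate $[\omega(O)]_{\rm av}$ uniformly over the parameters of Theorem 1. Each of them is continuous in $\varepsilon$ and in the distribution. This proves part 2.

### 3.4 String correlation, Néel correlation and the gap

For distant $x,y$, both operators in (5) have the form $O=Y\otimes\tau\otimes Y'$. Here $Y$ and $Y'$ act on three nodes near $x$ and $y$, and $\tau$ shifts the separators between them. The operator $\chi(c_x)\chi(c_y)$ has the same form with $\tau=1$.

A shift-invariant gate that misses both endpoint operators commutes with $O$. If the endpoints are at least $10L_k$ apart, it follows that $U_k^\dagger OU_k=Y_k\otimes\tau\otimes Y_k'$ with enlarged endpoint operators.

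Conjugation by the later gates changes this operator by at most the sum of their commutators with it. Only gates that meet the endpoint operators contribute. If both endpoints are $k$-clean, (c) gives

$$
\big|\omega(O)-\langle\Omega,Y_k\Omega\rangle\langle\Omega,Y'_k\Omega\rangle\big|\le Cg_k^{90}. \tag{8}
$$

For the string operator, take $k=0$. By (4), the vacuum of three nodes is within $C3^{-n}$ of the uniform superposition of their colourings. Each factor in (8) is therefore $\frac23+O(3^{-n})$. The endpoints fail to be $0$-clean with probability at most $8/T$. The average in part 3 is thus at most $17/T\le1/(100D)$.

For $S^z_xS^z_y$ and $\chi(c_x)\chi(c_y)$, the operator $Y$ is odd under the shift by 1. So is $Y_k$, and its vacuum expectation vanishes. Choose the largest admissible $k$. Then (b) and (8) give $[\,|\omega(O)|\,]_{\rm av}\le C_De^{-|x-y|^a}$ for an absolute $a>0$. This proves part 4.

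For part 5, let $R=\chi(c_x)\chi(c_y)$, which rotates the spins $x+1,\dots,y$ by $\pi$. Then $\|[\mathcal H,R]\|\le C(J_x+J_y)$. By the bound just proved and the Borel–Cantelli lemma, $\omega(R)\to0$ almost surely as $y\to\infty$, for every $x$. Choose $x$, and then a distant $y$, at very weak bonds. The normalized operator $R-\omega(R)$ then has arbitrarily small excitation energy. ∎

### 3.5 Loss of string order outside the window

We prove Theorem 2. Let $h=D^{c'}$ with $\max(c,1-c)<c'<1$. Call a bond *weak* if $J\le|\varepsilon|e^{-h}$. This has probability $(1+o(1))D^{-c}$.

Let $m$ be the number of spins in the segment between consecutive weak bonds that contains $x$. It is of order $D^c$, and its parity is asymptotically uniform. With probability $1-o(1)$, three conditions hold:

- We have $m\le h/10$.
- All interior bonds exceed $|\varepsilon|e^h$. Indeed, the intermediate range has probability $O(D^{-c}h/D)$ per bond.
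- Some interior bond exceeds $e^{-h/4}$, because $mh/D\to\infty$.

Let $\Sigma\in[e^{-h/4},m]$ be the sum of the interior bonds. At $\lambda=0$, each of the four sectors of $\sum_xa_x$ has one ground state, with gap at least $\gamma|\varepsilon|e^h$. Put $\sigma=(-1)^m$. By (4), the first-order energies $-3\lambda\Sigma\,d_{m-2}/d_m$ in the zero and nonzero sectors are

$$
-\lambda\Sigma\Big(\frac13+\frac{8\sigma}{3^m+3\sigma}\Big)\qquad\text{and}\qquad-\lambda\Sigma\Big(\frac13-\frac{8\sigma}{3(3^m-\sigma)}\Big).
$$

The remainder is at most $C(\lambda\Sigma)^2/(|\varepsilon|e^h)\le C|\lambda|\Sigma\,me^{-h}$, which is negligible against the splitting. If $\sigma\lambda>0$, the segment therefore has a simple ground state, necessarily a singlet, with gap at least $|\varepsilon|e^{-h/2}$.

Replacing the state of the segment by this singlet changes the energy of its two boundary bonds by at most $C|\varepsilon|e^{-h}$. So any ground state of the long chain has weight $1-O(e^{-h/2})$ on the singlet.

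For distant $y$, the factor of $\mathcal O_{xy}$ on the segment is odd under the $\pi$ rotation about the first axis. Hence $\langle\mathcal O_{xy}\rangle_L=O(e^{-h/4})$. The same argument applies at $y$, and the two segments are asymptotically independent. Both have the wrong parity with probability $\frac14+o(1)$. ∎

## 4 Summary and discussions

For every power-law bond distribution, the Haldane order occupies an open interval around the AKLT point, although the gap is closed. For the box distribution, the persistence suggested in [6] holds in this interval. The first-order transition at $\Delta=1$, proposed there for $\beta\approx0$, does not occur in it.

Theorems 1 and 2 show that the string order stays near its AKLT value up to a randomness of order

$$
D\asymp\frac{\ln(1/|\varepsilon|)}{\ln\ln(1/|\varepsilon|)} ,
$$

and is substantially reduced at a randomness of the same order. We conjecture that the transition to the random-singlet phase also lies on this scale. Theorem 2 does not prove this, since it does not show that the string order vanishes.

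The constant $A$ is large and has not been evaluated, so the dispute at $\beta=0$ is not settled here. We have proved only stretched-exponential decay, and have not treated $\Delta>1$.

## Appendix: Details of the multiscale analysis

### A.1 Clusters of bad cells

A *cell* is a set of sites $(jn^4,(j+1)n^4]$. It has $L_0$ nodes. A separator $b$ is a *minimum* if $J_b\le J_y$ for all sites $y$ with $|y-b|<n$.

A cell is *good* if all its bonds are at least $e^{-T}$, and at least $n^2/10$ of its separators, the last one excluded, are minima. *Healing* a cell sets its bonds to 1, which makes it good. The weight of a bad cell is $w=\max\{1,T^{-1}\max_x\ln(1/J_x)\}$.

A separator is a minimum with probability at least $1/(2n)$, independently for alternate separators. Too few minima thus occur with probability at most $e^{-n^2/C}$. Also, $\mathrm{Prob}(w>t)\le n^4(2D)^{-A_0t}$ for $t\ge1$.

Let $k_0$ be the least integer with $(3/2)^{k_0}\ge T^5$. Put $k(s)=k_0+8s$ and $\ell_s=L_{k(s)+7}$. Since $\ell_1\le T^C$, for large $A_0$ we have

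$$
\kappa:=\big[\mathbf 1_{\rm bad}\,(T\ell_1^3)^w\big]_{\rm av}\le\tfrac18 .
$$

Let $\mathcal B_0$ be the set of bad cells. At stage $s$, join the cells of $\mathcal B_s$ whose left ends are within $\ell_s$ of each other. All components are finite almost surely. Those of total weight less than $2^{s+1}$ are the *clusters of level $k(s)$*. The others form $\mathcal B_{s+1}$.

A finite union $Z$ of stage-$(s-1)$ components of $\mathcal B_s$ splits, at scale $\ell_j$ with $j<s$, into at most $w(Z)2^{-j-1}$ pieces. A cluster with $s\ge1$ is therefore a single piece at scale $\ell_{s-1}$. Its diameter is at most $L_0+\sum_{j<s}2^{s+1-j}\ell_j$. A cluster with $s=0$ is one cell. Consequently:

**(C1)** A cluster of level $k=k(s)$ has diameter at most $L_k$, fewer than $2^{s+1}$ cells, and bonds at least $e^{-2^{s+1}T}$.

**(C2)** Its distance from every other cluster of level at least $k$ is at least $L_{k+6}$.

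Suppose that a given cell lies in $\mathcal B_s$. Let $Z$ be its stage-$(s-1)$ component, or the cell itself if $s=0$. Then $w(Z)\ge2^s$. By the count of pieces, the gaps $d$ between consecutive cells of $Z$ satisfy $\prod d\le\ell_1^{w(Z)}$. Hence

$$
1\le(T\ell_1)^{w(Z)-2^s}\,\ell_1^{2w(Z)}\prod d^{-2}.
$$

Averaging and summing over $Z$ gives

$$
\mathrm{Prob}(\text{the cell lies in }\mathcal B_s)\le(T\ell_1)^{-2^s}\sum_{m\ge1}m2^{m-1}\kappa^m\le(T\ell_1)^{-2^s}.
$$

Almost surely, then, every bad cell lies in a cluster. Call $x$ *$k$-clean* if no cell of $\mathcal B_s$ is within $\ell_s$ of $x$, for every $s$ with $k(s)\ge k$. Since $\ell_s\le\ell_1^{2^s}$, Proposition 3(b) follows.

The rest is deterministic. A system is *admissible* if its bad cells are covered by clusters satisfying (C1) and (C2). Let $H^{(k)}$ be its Hamiltonian with all clusters of level at least $k$ healed.

### A.2 Normal form

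Consider a formal sum $F=\sum_YF_Y$ of operators on intervals of length at most $L$. Write $F_I=\sum_{Y\subset I}F_Y$.

A *right reset* replaces all nodes to the right of a cut by the vacuum. Left resets are defined likewise. A star denotes the action of a channel on operators.

An interval $B$ is a *$\theta$-barrier* if some mixture $\mathcal R$ of right resets, with cuts in $B$ at distance at least $L$ from its ends, satisfies

$$
\mathcal R^*F_B\le F_B+\theta N_B, \tag{9}
$$

and the same holds for some mixture of left resets.

We call $F+v$ an *$(L,g,\delta)$-form* if the following conditions hold.

**(F1)** Both $F$ and $v=\sum_Yv_Y$ are sums of Hermitian shift-invariant terms on intervals of length at most $L$. Their local norms obey $\sum_{Y\ni i}\|F_Y\|\le1/g$ and $\sum_{Y\ni i}\|v_Y\|\le\delta$.

**(F2)** We have $F_Y\ge0$ and $F_YP_Y=0$. The terms include $g\nu_i$ for every node $i$.

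**(F3)** Every interval of length $10L$ is a $g^2$-barrier.

By (F2), a term lying on one side of a cut is either unchanged or annihilated by the reset.

**Proposition 4.** *For every admissible system there are circuits $V_k$, satisfying Proposition 3(a), such that $U_k^\dagger H^{(k)}U_k$ is an $(L_k,g_k,g_k^{100})$-form up to a constant.*

*The circuit $V_k$ has one gate for each cluster of level $k$, lying within $L_{k+1}$ of it. Its other gates obey $\|u-1\|\le g_k^{97}$, and at most $C$ of them contain any node.*

*The level-$k$ construction depends locally on the data within distance $L_k$, and commutes with translations by $L_k$.*

Equality of formal sums means equality of their commutators with local operators. Proposition 3(c) follows at once. We prove Proposition 4 by induction on $k$, for all admissible systems together.

**The case $k=0$.** For a block $j$, let $Q_j=\sum_{y\in j}J_yq_y+(n+2)z_j$. For the separator $b$ between blocks $j$ and $j+1$, let $P_b$ be the vacuum projector of these three nodes. Set

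$$
\hat q_b=(1-P_b)q_b(1-P_b),\qquad\Phi_b=J_b\hat q_b+\tfrac12(Q_j+Q_{j+1}).
$$

By (4), $P_b$ is within $C3^{-n}$ of the AKLT projector of the $2n$ spins involved. Thus $\|q_b-\hat q_b\|\le C3^{-n}$, and (3) gives

$$
\Phi_b\ge\tfrac\gamma4\Big(\min_{|y-b|<n}J_y\Big)(1-P_b). \tag{10}
$$

So $H^{(0)}=\sum_b\Phi_b+v$, where $v$ has local norm at most $C(3^{-n}+n|\lambda|)\le g_0^{100}$. All bonds of $H^{(0)}$ are at least $e^{-T}$. By (10) we can split $g_0(\nu_b+\frac12\nu_j+\frac12\nu_{j+1})$ off $\Phi_b$ and leave a positive term. This gives (F1) and (F2).

For (F3), take a cell near the middle of $B$, with minima $b_1<\dots<b_M$, where $M\ge n^2/10$. Let $\mathcal R_i$ reset the nodes strictly to the right of $b_i$. It leaves $\Phi_b$ unchanged for $b<b_i$, and annihilates it for $b>b_i$. Within $\Phi_{b_i}$, only $J_{b_i}\hat q_{b_i}$ can increase, and its image is at most $J_{b_i}(1-P_{b_i})$. Hence

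$$
F_B-\mathcal R_i^*F_B\ge\sum_{i'>i}\Phi_{b_{i'}}-J_{b_i}(1-P_{b_i}).
$$

Since $b_i$ is a minimum, (10) gives $J_{b_i}(1-P_{b_i})\le(4/\gamma)\Phi_{b_i}$. Mix the $\mathcal R_i$ with probabilities satisfying $p_i=\frac\gamma4(p_1+\dots+p_{i-1})$ for $i\ge2$. Every negative term except the first is then cancelled. So (9) holds with $\theta=p_1=(1+\gamma/4)^{1-M}\le g_0^2$. Left resets are treated in the same way.

### A.3 Local resets and rotations

Let $F+v$ be an $(L,g,\delta)$-form with $CL\le g^{-1/100}$. Write $X^+$ for the $4000L$-neighbourhood of $X$.

Split an interval of length $4000L$ into 400 barriers $B_i$, and mix their channels with probabilities $p_i\propto g^{400-i}$. The $i$th channel annihilates $gN_{B_{i+1}}$. This gain cancels the loss $g^2N_{B_{i+1}}$ of the next channel. Only the first loss remains. Therefore **every interval of length $4000L$ is a $g^{401}$-barrier.**

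**Lemma 5.** *Let $Z$ be an interval or the complement of one, with two disjoint flanks forming $Z^+\setminus Z$. There is a channel $\mathcal R$ on $Z^+$ that resets $Z$ and satisfies*

$$
F_I-\mathcal R^*F_I\ge gN_{Z\cap I}-g^{400}
$$

*for every interval $I$ containing both flanks, and also when $I$ is the whole system.*

*Proof.* Choose a cut in each flank from its barrier mixture, and reset everything on the side of the cuts that contains $Z$. Apply (9) in the two flanks. Every other term is unchanged or annihilated, and the annihilated terms include $gN_{Z\cap I}$. ∎

Apply the lemma to the level-$k$ form with $Z=\{y\}$, and conjugate the channel by $U_k$. Suppose that a finite Hamiltonian agrees with $H^{(k)}$ within $L_{k+1}/2$ of $y$. The channel cannot lower its energy by more than the excess energy $e$. It changes $v$ by at most $CL_kg_k^{100}$. **This proves (6) for any such Hamiltonian**, and hence Proposition 3(d).

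**Lemma 6.** *Let $W$ be Hermitian, shift-invariant and supported on an interval $X$. Put $K=F_{X^{++}}+W$, and assume $\|K\|\le g^{-2}$. Let $\phi$ be a shift-invariant unit ground state of $K$, with energy $E$ and $\langle\Omega,\phi\rangle\ge0$.*

*Then there is a shift-invariant unitary $u$ on $X^+$ such that $\|u\Omega-\phi\|\le2g^{199}$, $\|u-1\|=\|u\Omega-\Omega\|$, and*

$$
u^\dagger Ku-E=\hat K+r,\qquad\hat K=P^\perp(u^\dagger Ku-E)P^\perp,\qquad\|r\|\le g^{196},
$$

*where $P^\perp=1-P_{X^{++}}$.*

*Proof.* Reset the complement of $X^+$ by Lemma 5. The channel does not touch $W$, and $\mathcal R^*K\ge E$. Hence

$$
K\ge E+gN_{X^{++}\setminus X^+}-g^{400}. \tag{11}
$$

So $\phi$ is within $2g^{199}$ of its normalized projection $\phi'\otimes\Omega$, with $\phi'$ on $X^+$. Let $u$ be the plane rotation that takes the vacuum of $X^+$ to $\phi'$. Then $\|(u^\dagger Ku-E)\Omega\|\le4g^{197}$, which bounds $r$. ∎

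### A.4 Gap of a cluster

Assume Proposition 4 up to level $k=k(s)$, and write $g=g_k$. For a cluster $\mathcal C$ of level $k$, put

$$
W=U_k^\dagger\sum_{x\in\mathcal C}(J_x-1)h_x\,U_k .
$$

It is supported on an interval $X$ of length at most $4L_k$.

**Lemma 7.** *The operator $K=F_{X^{++}}+W$ has a simple, shift-invariant ground state, and its gap is at least $g^{6/5}$.*

*Proof. Step 1: an auxiliary ring.* Take an interval containing the $L_{k+3}$-neighbourhood of $\mathcal C$, with ends on the $L_k$-grid and length at most $3L_{k+3}$. Keep the clusters of level less than $k$ that lie within $L_{k+2}$ of $\mathcal C$, and heal all other bad cells.

The periodic repetition of this interval is admissible. Its construction up to level $k$ descends to the ring, and agrees with the original one near $\mathcal C$. Now restore the bonds of $\mathcal C$, and call the ring Hamiltonian $H_r$. Let $E$ be its ground energy and $\Gamma$ its gap.

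Two colourings that agree outside a set $S$ are connected by recolouring each site of $S$ at most twice on an interval. To see this, fix the sites in order. Whenever the next site carries the colour needed at the current one, first move it to a free colour. Four colours always leave one free. The same procedure connects all colourings of the ring. By the Perron–Frobenius theorem, $H_r$ has a simple, positive, shift-invariant ground state.

We claim that $\Gamma\ge g^{11/10}$. Suppose not. A real first excited state $f$ is then physical and has both signs. Let $f_\pm\ge0$ be its normalized positive and negative parts. The off-diagonal elements of $H_r$ are nonpositive, so the eigenvalue equation gives $\langle f_\pm,(H_r-E)f_\pm\rangle\le\Gamma$. Since $\langle f_-,f_+\rangle=0$, for $0<t\le1$ we have

$$
\|e^{-t(H_r-E)}f_+-f_+\|\le\sqrt\Gamma,\qquad\langle f_-,e^{-t(H_r-E)}f_+\rangle\le\sqrt\Gamma. \tag{12}
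$$

*Step 2: $f_+$ and $f_-$ differ only near $\mathcal C$.* Let $|\mathcal C|$ be the number of cells, and let $j$ be the least index with $|\mathcal C|g_j\le1$. Then $j\le k$. Also $L_{j+1}\le CL_0|\mathcal C|$, because $1/g_j$ grows doubly exponentially. Let $S_0$ consist of the nodes at distance less than $L_{j+1}$ from $\mathcal C$.

For $y\notin S_0$, let $i\le k$ be the largest index with $\mathrm{dist}(y,\mathcal C)\ge L_{i+1}$. By (C2), $H_r$ agrees with the ring's $H^{(i)}$ within $L_{i+1}/2$ of $y$. Moreover, no cluster gate of level $i,\dots,k-1$ contains $y$. So (6) applies at level $i$, and

$$
\|U_k\nu_yU_k^\dagger-U_i\nu_yU_i^\dagger\|\le g_i^{90}.
$$

At most $3|\mathcal C|L_{i+3}$ nodes have the index $i$. Summing over $y$, in either state $f_\pm$,

$$
\sum_{y\notin S_0}\langle U_k\nu_yU_k^\dagger\rangle\le3L_{k+3}\Gamma/g+|\mathcal C|\sum_{i\ge j}g_i^{80}\le10^{-4}.
$$

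Thus $U_k^\dagger f_\pm$ is within $0.02$ of a unit vector $f'_\pm\otimes\Omega$, with $f'_\pm$ on $S_0$. The operator $O'=|f'_-\rangle\langle f'_+|$ satisfies $|\langle f_-,U_kO'U_k^\dagger f_+\rangle|\ge0.9$.

Delete from $U_k$ the gates of level at least $j$ that straddle one of the at most $2|\mathcal C|$ boundary points of $S_0$. By (C2), none of them is a cluster gate. The conjugated operator changes by at most $C|\mathcal C|g_j^{90}$. The remaining gates of these levels keep its support in $S_0$, and $U_j$ enlarges it by at most $L_j$.

Compress the result to the physical space. We obtain an operator $O$ with $\|O\|\le1$ and $|\langle f_-,Of_+\rangle|\ge0.8$. It changes colours only on a set $S$ of sites, a union of intervals, with

$$
|S|\le CnL_0|\mathcal C|^2\le CT^44^s .
$$

*Step 3: positivity.* Let $H'$ consist of the terms of $H_r$ at sites whose distance from $S$ is at least two sites. The other terms number at most $3|S|$. Let $M\ge0$ be minus the off-diagonal part of the terms at sites in $S$. It commutes with $H'$.

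Entry by entry, $-H_r\ge-H'-3|S|+M$. Both sides have nonnegative off-diagonal entries, so

$$
e^{-t(H_r-E)}\ge e^{-3|S|t}\,e^{tM}e^{-t(H'-E)}
$$

entry by entry. Take $t=1/(100|S|)$. By the recolouring argument, each entry of $e^{tM}$ between colourings that agree outside $S$ is at least

$$
\rho=(800|S|^2)^{-2|S|}\prod_{x\in S}J_x^2 .
$$

In particular, $e^{tM}$ dominates $\rho|O|$ entrywise.

The nonnegative vector $\tilde f=e^{-t(H'-E)}f_+$ obeys $\|\tilde f-f_+\|\le e^{0.03}-1+\sqrt\Gamma\le0.1$. With (12), this gives

$$
\sqrt\Gamma\ge e^{-0.03}\rho\,|\langle f_-,O\tilde f\rangle|\ge\rho/2 .
$$

All bonds of the ring are at least $e^{-2^{s+1}T}$. Therefore

$$
\ln(1/\Gamma)\le C|S|\,(\ln|S|+2^sT)\le CT^58^s\le2T(3/2)^k=\ln(1/g).
$$

This contradicts $\Gamma<g^{11/10}$, and proves the claim.

*Step 4: return to $K$.* Let $K_r=F+W$ on the ring. Up to a constant, it differs from $U_k^\dagger H_rU_k$ by at most $g^{99}$ in norm. Its gap is thus at least $\Gamma'=g^{11/10}/2$. Its ground state $\psi$, of energy $E_r$, is simple and close to an invariant vector, so it is shift-invariant.

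As in (11), $\psi$ is within $2g^{199}$ of an invariant unit vector $\psi'\otimes\Omega$, with $\psi'$ on $X^+$. Put $\pi=|\psi'\rangle\langle\psi'|\otimes1$.

Apply Lemma 5 to the complements of $X^+$ and of $X^{++}$. Each of the two channels sends $K$ and $K_r$ to the same operator, and the second fixes $\pi$. They give, respectively,

$$
K-E_r\ge gN_{X^{++}\setminus X^+}-g^{400},\qquad K-E_r\ge\Gamma'(1-\pi)-5g^{199}.
$$

Averaging these inequalities yields

$$
K-E_r\ge\tfrac12\Gamma'\big(1-|\psi'\otimes\Omega\rangle\langle\psi'\otimes\Omega|\big)-3g^{199}.
$$

The expectations of $K$ and $K_r$ in $\psi'\otimes\Omega$ agree, and exceed $E_r$ by at most $g^{390}$. Hence $K$ has gap at least $\Gamma'/3$. Its simple ground state overlaps $\psi'\otimes\Omega$, and so is shift-invariant. ∎

### A.5 The induction step

Write $g=g_k$, $\tilde g=g^{7/5}$ and $\tilde L=10^5L_k$.

**Restoring the clusters.** For each cluster of level $k$, add its operator $W$ and apply the gate of Lemma 6. The windows $X^{++}$ are far apart by (C2). In each window, $F_{X^{++}}+W$ is replaced by $\hat K+r$ and a constant. The other terms of $F$ do not meet the gate.

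By Lemma 7,

$$
\hat K\ge\tfrac12g^{6/5}P^\perp\ge\tilde gN_{X^{++}},
$$

so (F2) holds with $\tilde g$. The new $F$ has local norm at most $CL_k/g\le1/\tilde g$. The rotated $v$, together with the terms $r$, has local norm at most $g^{99}$.

The middle part, of length $8\tilde L$, of any interval of length $10\tilde L$ contains an old $g^{401}$-barrier disjoint from all windows. Its resets fix or annihilate every term outside it, so (F3) holds. We now have an $(\tilde L,\tilde g,g^{99})$-form.

**Reducing the error.** Group the terms of $v$ by the interval of the $\tilde L$-grid that contains their left end. This gives $v=\sum_jv_j$, where $v_j$ acts on an interval $X_j$ of length $2\tilde L$ and $\|v_j\|\le\tilde Lg^{99}$.

Since $F_{X_j^{++}}\ge\tilde gP^\perp$, the operator $F_{X_j^{++}}+v_j$ has a simple invariant ground state within $4\|v_j\|/\tilde g$ of $\Omega$. Lemma 6, applied to the present form, gives gates with $\|u_j-1\|\le g^{97}$ and

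$$
u_j^\dagger(F+v_j)u_j-F=G_j+r_j+\text{const}.
$$

Here $G_j=\hat K_j-F_{X_j^{++}}$ satisfies $G_j=P^\perp G_jP^\perp$, and

$$
\|G_j\|\le2\|v_j\|+2g^{97}\|F_{X_j^{++}}\|\le g^{95},\qquad\|r_j\|\le\tilde g^{196}.
$$

Arrange the gates in $10^4$ layers according to $j$ modulo $10^4$, and call their product $V'$. The light cone of any term contains at most $C$ gates. Expand the conjugation of each term of $F$ to first order in the gates. For $v_j$, keep only the conjugation by $u_j$. This gives

$$
V'^\dagger(F+v)V'=F+\sum_jG_j+v'+\text{const}.
$$

The remainder $v'$ has range at most $L_{k+1}$, and its local norm is at most

$$
CL_{k+1}\big(g^{194}/\tilde g+g^{97}g^{99}+\tilde g^{196}\big)\le g^{150}=g_{k+1}^{100}.
$$

Replace $G_j$ by the positive term $G_j+g^{95}N_{X_j^{++}}$, and subtract the added amount from the terms $\tilde g\nu_i$. Their coefficients stay above $\tilde g-Cg^{95}\ge g_{k+1}$. Thus (F1) and (F2) hold at level $k+1$.

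For an interval $B$ of length $10L_{k+1}$, the change of $F_B$ lies between $-Cg^{95}N_B$ and $Cg^{95}N_B$. Resets satisfy $\mathcal R^*N_B\le N_B$. Using a $\tilde g^{401}$-barrier in the middle of $B$, we obtain (9) with

$$
\theta=\tilde g^{401}+2Cg^{95}\le g_{k+1}^2 .
$$

This is (F3).

Let $V_k$ be the product of the cluster gates and $V'$. Its light-cone radius is at most $10^9\tilde L=L_{k+1}/10$. Every new gate and term depends only on old terms and bonds within a distance of this order, and the grid and layering have period dividing $L_{k+1}$. This completes the proof of Proposition 4, and hence of Proposition 3. ∎
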